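# Simple modules of handlebody Ariki–Koike algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple modules of cyclotomic handlebody Hecke algebras with nonzero parameters, in every genus, over every field and for every $q^2\neq1$, provided that one of the two outermost coils has distinct parameters. They are pulled back from Ariki–Koike algebras, and hence labeled by Kleshchev multipartitions. The hypothesis on the second coil is best possible. We also decide semisimplicity for all nonzero parameters and determine the generic algebra, which is smaller than previously asserted.

## 1. Introduction

The Hecke algebra of type A is a quotient of the group algebra of braids in a ball, and the Ariki–Koike algebras play the same role for the solid torus. In both cases the simple modules are known. They are labeled by restricted partitions and by Kleshchev multipartitions, respectively [AM], [Ar2].

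For a handlebody of genus $g$, the braid groups were studied in [Ve], [La] and their Hecke quotients in [Ba], [KL]. Tubbenhauer and Vaz [TV] defined handlebody versions of many diagram algebras. Their main result reduces the classification of simple modules to that of smaller, sandwiched algebras: see [TV, Theorem 2.16] and its applications to each family. Related general reductions are in [GW], [Mo], [Tu].

For the handlebody Ariki–Koike algebras of [TV, Section 6.2], the simple modules of the sandwiched algebras are left undetermined. To our knowledge, not even the number of simple modules was known for $g\geq2$. The closest explicit results concern the two-boundary Hecke algebra, a different quotient in genus two; see [DR] and the references there.

### 1.1. What this paper does

The algebra $\mathrm H^{\mathbf b}_{g,n}$ has $g$ coil generators, from the outermost $\tau_1$ to the innermost $\tau_g$. Each $\tau_u$ comes with a list $\mathbf b_u$ of $d_u$ nonzero parameters. Let $g,n\geq2$ and $q^2\neq1$.

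(a) In Theorem 3.4 we list and count the simple modules when $\mathbf b_1$ has distinct entries, or $\mathbf b_2$ has distinct entries, or $d_1\leq2$. The other lists and the field are arbitrary, and $q$ may be a root of unity. Every simple module is pulled back from an explicit Ariki–Koike algebra.

(b) One would like this to hold for all parameters. Theorem 4.2 shows that it does not. If $n\geq3$ and $\mathbf b_2$ has any repeated entry, then there are further simple modules for a suitable $\mathbf b_1$.

(c) In Section 5 we show that the generic algebra is cellular of dimension $d_1^{\,n}\,n!\,d_2\cdots d_g$. We also extend Ariki's semisimplicity criterion to every genus and all nonzero parameters.

The dimension in (c) contradicts the formula $(\mathtt{BN}_{g,\mathbf d})^n n!$ of [TV, Section 6.2]. The discrepancy is already visible for $(d_1,d_2)=(1,2)$. There $\tau_1$ is a scalar, so relation (2-1) below makes $\tau_2$ commute with the square of the first crossing, and hence with the crossing. The dimension is thus $2\cdot n!$ rather than $2^n n!$. In particular, the cell datum stated there is not available for $q^2\neq1$, and we use only the definitions of that section.

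### 1.2. Speculations

We do not classify all simple modules when both $\mathbf b_1$ and $\mathbf b_2$ have repeated entries and $d_1\geq3$. Section 4 suggests that walled Brauer algebras will enter the answer. We also do not treat parameters equal to zero.

### 1.3. How to read this paper

Section 2 fixes the setting and Section 3 proves the classification. Sections 4 and 5 are independent of each other, except for Lemma 4.1.

## 2. Cyclotomic handlebody Hecke algebras

Throughout, $\mathbb K$ is a field, $q\in\mathbb K^\times$ and $z=q-q^{-1}\neq0$. Unless stated otherwise, $g,n\geq2$.

### 2.1. Handlebody braid groups

Let $\sigma_i$ be the Artin generators of the braid group on $g+n$ strands. The *handlebody braid group* $\mathrm B_{g,n}$ consists of the braids whose first $g$ strands, the *cores*, form the trivial braid. It is generated by the crossings $\beta_i=\sigma_{g+i}$ and the *coils*
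$$\tau_u=\sigma_g\cdots\sigma_{u+1}\sigma_u^2\sigma_{u+1}\cdots\sigma_g,\qquad 1\leq u\leq g.$$
The defining relations are the braid relations among the $\beta_i$ and
$$\tau_u\beta_i=\beta_i\tau_u\ \ (i\geq2),\qquad \tau_v(\beta_1\tau_u\beta_1)=(\beta_1\tau_u\beta_1)\tau_v\ \ (u\leq v).\tag{2-1}$$
The coils generate a free group $\mathrm F_g$.

The *Jucys–Murphy elements* are $L_{u,1}=\tau_u$ and $L_{u,j+1}=\beta_jL_{u,j}\beta_j$. The element $L_{u,j}$ commutes with $\beta_i$ for $i\neq j-1,j$, and with $L_{v,i}$ whenever $u\leq v$ and $i<j$. See [TV, Section 3].

Let $a_{ij}=\sigma_{j-1}\cdots\sigma_{i+1}\sigma_i^2\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1}$. Then $\mathrm F_g$ is also generated by the $a_{u,g+1}$, and $\tau_g=a_{g,g+1}$. Put
$$t_j=L_{1,j}L_{2,j}^{-1}=a_{1,g+j}.$$
For $p$ in the pure braid group $\mathrm{PB}_g$ of the cores, write $\gamma^p=p\gamma p^{-1}$. We need three facts.

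- **(B1)** The map $\gamma\mapsto\gamma^p$ is an automorphism of $\mathrm B_{g,n}$. It fixes the $\beta_i$ and sends each $a_{u,g+1}$ to an $\mathrm F_g$-conjugate of itself.
- **(B2)** We have $\beta_1t_1\beta_1^{-1}=t_2$ and $\beta_1^{-1}t_1\beta_1=t_1t_2t_1^{-1}$.
- **(B3)** The subgroup $\mathrm N$ generated by all $t_j^p$ is normal in $\mathrm B_{g,n}$.

The first two follow from Artin's conjugation rules, see [Ba, Section 2]. For the third, recall that the kernel of deleting the first strand of a pure braid is free on $a_{1,2},\dots,a_{1,g+n}$. Its intersection with $\mathrm B_{g,n}$ is generated by the conjugates of the $t_j$ by words in $a_{1,2},\dots,a_{1,g}$, and it contains every $t_j^p$. So $\mathrm N$ is the kernel of deleting the first core. This subgroup also appears in [Ba, Section 3].

### 2.2. The cyclotomic quotients

The *handlebody Hecke algebra* $\mathrm H_{g,n}$ is the quotient of $\mathbb K\mathrm B_{g,n}$ by $\beta_i-\beta_i^{-1}=z$. We write $T_i$ for the image of $\beta_i$, and abbreviate $T=T_1$ and $Y_j=L_{1,j}$. For $j\geq2$ the element $Y_j$ commutes with every coil.

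Any one coil $x$ and the $T_i$ satisfy the relations of the affine Hecke algebra $\mathrm H_{1,n}$. Thus symmetric polynomials in the $Y_j$ commute with all $T_i$. With $x'=TxT$ and $\delta=xT-Tx$, we also have the usual identities
$$Tx=x'T-zx',\qquad \delta x=x'\delta,\qquad \delta^2=z^2xx'-(x-x')^2.\tag{2-2}$$

For each $u$ fix a nonempty list $\mathbf b_u=(b_{u,1},\dots,b_{u,d_u})$ in $\mathbb K^\times$, and put $f_u(X)=\prod_j(X-b_{u,j})$. A list is *multiplicity-free* if its entries are distinct.

**Definition 2.1.** The algebra $\mathrm H^{\mathbf b}_{g,n}$ is the quotient of $\mathrm H_{g,n}$ by the relations
$$(\tau_u-b_{u,1})\varpi_1(\tau_u-b_{u,2})\cdots\varpi_{d_u-1}(\tau_u-b_{u,d_u})=0,\tag{2-3}$$
for all $u$ and all words $\varpi_j$ in the coils other than $\tau_u$.

**Remark 2.2.**

(a) In [TV] these relations are imposed on the subalgebra generated by the crossings and the positive coils. This gives the same algebra, because $f_u(\tau_u)=0$ makes $\tau_u$ invertible.

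(b) For $g=1$ we get the Ariki–Koike algebra, which we denote by $\mathrm{AK}_n(f_1)$. We write $X$ for its coil.

**Lemma 2.3.** *An $\mathrm H_{g,n}$-module $M$ satisfies (2-3) if and only if, for every $u$, there are $\mathrm F_g$-stable subspaces $0=M_0\subset\dots\subset M_{d_u}=M$ such that $\tau_u$ acts as $b_{u,j}$ on $M_j/M_{j-1}$.*

*Proof.* Such filtrations clearly imply (2-3). Conversely, let $A'$ be the algebra generated by the other coils. Put $M_{d_u}=M$ and $M_{j-1}=A'(\tau_u-b_{u,j})M_j$.

If $M_j$ is stable under all coils, then $M_{j-1}\subset M_j$. Hence $(\tau_u-b_{u,j})M_{j-1}\subset M_{j-1}$, and $M_{j-1}$ is stable too. Finally, (2-3) gives $M_0=0$ and makes each $\tau_v^{-1}$ a polynomial in $\tau_v$. ∎

If $\mathbf b_u$ is multiplicity-free, then $\tau_u$ is diagonalizable and $M_j$ is the sum of its eigenspaces for $b_{u,1},\dots,b_{u,j}$.

The next proof adapts the method of descending diagrams from skein theory [Pr]. For $g=2$ an algebraic spanning argument is in [KL].

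**Lemma 2.4.** *The algebra $\mathrm H^{\mathbf b}_{g,n}$ is finite-dimensional.*

*Proof.* Let $\Sigma$ be a disc with $g$ punctures, and $I$ an arc in its boundary. Unordered configurations of $n$ points in $I$ form a contractible space. So elements of $\mathrm B_{g,n}$ are represented by motions of $n$ points in $\Sigma$ that begin and end anywhere in $I$.

Call a motion *elementary* if one point moves through the interior while the others rest in $I$. Given the resting points, its braid depends only on the homotopy class of the path in $\Sigma$. It therefore lies in $\mathrm B_n\mathrm F_g\mathrm B_n$, where $\mathrm B_n$ is generated by the $\beta_i$. We claim that products of $n$ elementary motions span $\mathrm H_{g,n}$.

Represent a braid by $n$ piecewise linear paths in general position, with $2n$ distinct endpoints. We use induction on the number of double points of their images in $\Sigma$. Keeping the images fixed, deform the parametrizations generically until the paths are traversed one after another.

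The braid changes only at the finitely many moments when two points collide at a double point. There it changes from $\gamma\beta_i^{\pm1}\gamma'$ to $\gamma\beta_i^{\mp1}\gamma'$, and the difference in $\mathrm H_{g,n}$ is $\pm z\gamma\gamma'$. The braid $\gamma\gamma'$ is represented by the oriented smoothing of that double point, so induction applies to it. This proves the claim.

The image of $\mathbb K\mathrm B_n$ has dimension at most $n!$. By (2-3), the image of $\mathbb K\mathrm F_g$ is spanned by the words containing each $\tau_u$ fewer than $d_u$ times. The lemma follows. ∎

### 2.3. Modules from genus one

Let $\mathcal X\subset(\mathbb K^\times)^g$ be the finite set of all $\chi$ with $\chi_u\in\mathbf b_u$ for every $u$. We view its elements as characters of $\mathrm F_g$.

A *line of type $k$*, for $1\leq k\leq g$, is a set
$$\ell=\{(c_1s,\dots,c_ks,c_{k+1},\dots,c_g)\mid s\in\mathbb K^\times\},$$
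with $c_1=1$ and all $c_u\in\mathbb K^\times$. By (2-1) it defines a surjection
$$\pi_\ell\colon\mathrm H_{g,n}\to\mathrm H_{1,n},\qquad T_i\mapsto T_i,\qquad \tau_u\mapsto\begin{cases}c_uX&u\leq k,\\ c_u&u>k.\end{cases}$$
A module *comes from genus one* if it is a pullback along some $\pi_\ell$.

The coils commute on such a module, so (2-3) reduces to $f_u(\tau_u)=0$. Hence the pullback of $D\neq0$ is an $\mathrm H^{\mathbf b}_{g,n}$-module exactly when $\ell$ meets $\mathcal X$ and $D$ is a module over $\mathrm{AK}_n(f_\ell)$, where
$$f_\ell=\gcd\big(f_1(c_1X),\dots,f_k(c_kX)\big).$$
The roots of $f_\ell$ are the first coordinates of the points of $\ell\cap\mathcal X$.

We recall the classification in genus one [AM], [Ar2]; see also [Ma]. The simple $\mathrm{AK}_n(f)$-modules are absolutely simple, and they are in bijection with the Kleshchev multipartitions of $n$ for $q^2$ and the roots of $f$. Let $\kappa_n(f)$ be their number. If $\deg f=1$, the labels are the $e$-restricted partitions of $n$, where $e\leq\infty$ is the order of $q^2$. Let $p_e(n)$ be the number of these.

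## 3. Classification of simple modules

Call a finite-dimensional $\mathrm H_{g,n}$-module *triangular* if all its $\mathrm F_g$-composition factors are one-dimensional. By Lemmas 2.3 and 2.4, every simple $\mathrm H^{\mathbf b}_{g,n}$-module is triangular.

### 3.1. Proportional coils

Let $M$ be a finite-dimensional $\mathrm H_{g,n}$-module. Let $E\subset M$ be a subspace that is stable under $T_2,\dots,T_{n-1}$ but not under $T_1$. Put
$$E_1=E,\qquad E_{r+1}=\{v\in E_r\mid T_rv\in E_r\}\quad(1\leq r<n).$$
Let $m<n$ be maximal with $E_m\neq E_{m+1}$, and set $G(E)=E_m/E_{m+1}\neq0$. This space depends only on $E$ and the $T_i$.

**Lemma 3.1.** *Let $w,x$ be invertible operators on $M$ which, together with the $T_i$, satisfy the relations of $\tau_1,\tau_2$ in $\mathrm H_{2,n}$. Suppose that their Jucys–Murphy elements $w_j,x_j$ all preserve $E$. Then these elements act on $G(E)$, and there*
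$$w_1x_1^{-1}=\dots=w_nx_n^{-1}.$$

*Proof.* We first show by induction that $E_r$ is stable under all $w_j,x_j$ and all $T_i$ with $i\neq r$.

The space $E_{r+1}$ is stable under $T_r$ by the quadratic relation. It is also stable under every operator that preserves $E_r$ and commutes with $T_r$. For $v\in E_{r+1}$ we have $T_rw_rv=w_{r+1}T_r^{-1}v\in E_r$. So $E_{r+1}$ is stable under $w_r$ and $w_{r+1}=T_rw_rT_r$, and likewise under $x_r$ and $x_{r+1}$.

It remains to treat $T_{r-1}$ when $r\geq2$. The operator $T_rT_{r-1}$ maps $E_r$ into $E_{r-1}$. Hence, for $v\in E_{r+1}$, both
$$T_rT_{r-1}v\quad\text{and}\quad T_{r-1}T_rT_{r-1}v=T_rT_{r-1}T_rv$$
lie in $E_{r-1}$. So $T_rT_{r-1}v\in E_r$, and therefore $T_{r-1}v\in E_{r+1}$.

Since $E_{m+1}=E_n$, the operators $w_j,x_j$ and $T_i$ with $i\neq m$ act on $G(E)$.

The relation $x_mw_{m+1}=w_{m+1}x_m$ gives
$$x_{m+1}w_mT_m^2=T_mx_mw_{m+1}T_m=T_m^2w_mx_{m+1}.$$
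Substitute $T_m^2=1+zT_m$ on both ends and use $x_{m+1}w_mT_m=T_mx_mw_{m+1}$. We obtain
$$x_{m+1}w_m-w_mx_{m+1}=zT_m\theta,\qquad \theta=w_mx_{m+1}-x_mw_{m+1}.$$
As $z\neq0$, both $\theta$ and $T_m\theta$ preserve $E_m$. So both map $E_m$ into $E_{m+1}$. On $G(E)$ we conclude that
$$x_{m+1}w_m=w_mx_{m+1}=x_mw_{m+1}.$$

Thus the groups
$$\langle w_m,x_m,T_1,\dots,T_{m-1}\rangle\quad\text{and}\quad\langle w_{m+1},x_{m+1},T_{m+1},\dots,T_{n-1}\rangle$$
commute with each other on $G(E)$. The operator $\zeta=x_m^{-1}w_m=w_{m+1}x_{m+1}^{-1}$ lies in both, so it commutes with both. The equation $w_j=\zeta x_j$ holds for $j=m$ and $j=m+1$. The recursion defining $w_j$ and $x_j$ extends it to all $j$. ∎

**Proposition 3.2.** *Let $M$ be simple and triangular, and let $k\geq2$. Suppose that $0\neq E\subsetneq M$ is $\mathrm F_g$-stable and that, for every $p\in\mathrm{PB}_g$, it is the kernel of a polynomial in $\tau_k^p$. Then $\tau_1,\dots,\tau_k$ act on $M$ as scalar multiples of one another.*

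*Proof.* The space $E$ is stable under $\mathrm F_g$ and under everything that commutes with some $\tau_k^p$. By (B1), it is therefore stable under $T_2,\dots,T_{n-1}$ and under all $L^p_{1,j}$ and $L^p_{2,j}$. It is not stable under $T_1$, since $M$ is simple.

Apply Lemma 3.1 to $(w,x)=(\tau_1^p,\tau_2^p)$ for each $p$. It shows that $\mathrm N$ acts on $G(E)$, with $t_j^p$ acting as $t_1^p\in\mathrm F_g$. Since $M$ is triangular, $G(E)$ has a one-dimensional composition factor as an $\mathrm N$-module, and so does $M$.

By (B3) and Clifford's theorem, the restriction of $M$ to $\mathrm N$ is a direct sum of simple modules of equal dimension. So $\mathrm N$ acts by commuting operators. Now (B2) gives, on $M$,
$$0=Tt_1T^{-1}-T^{-1}t_1T=z(t_1T-Tt_1).$$

Hence $t_1$ commutes with all $T_i$ and equals $t_2$. The element $t_2$ commutes with $\tau_2,\dots,\tau_g$, and $\tau_1=t_1\tau_2$. So $t_1$ is an endomorphism of $M$. It has an eigenvector, so it is a scalar.

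Thus $M$ is a simple triangular module for the algebra $\mathrm H_{g-1,n}$ of the last $g-1$ cores. The proposition follows by induction on $k$. ∎

### 3.2. Commuting coils

The following criterion holds for all parameters.

**Proposition 3.3.** *A simple triangular module $M$ comes from genus one if and only if $\tau_1$ commutes with all coils on $M$.*

*Proof.* Only the converse needs proof. If the innermost coil acts as a scalar, we can discard it and lower $g$. The case $g=1$ is trivial, so assume that $g\geq2$ and that $x=\tau_g$ is not a scalar.

Let $B\subset\mathrm{End}(M)$ be the algebra generated by the $y_u=\tau_1\tau_u^{-1}=\tau_u^{-1}\tau_1$. By (2-1), $x$ commutes with
$$Ty_uT^{-1}=L_{1,2}L_{u,2}^{-1}\quad\text{and}\quad T^{-1}y_uT=L_{u,2}^{-1}L_{1,2}.$$
So for every $y\in B$ it commutes with $TyT^{-1}$ and $T^{-1}yT$, and with their difference $z[y,T]$. From $y=TyT^{-1}+[y,T]T^{-1}$ we get
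$$[x,y]=[y,T]\,[x,T].$$
The quadratic relation gives $[a,T]T=(z-T)[a,T]$ for every operator $a$. Hence $[x,y]$ commutes with $T$, and so with all $T_i$.

The space $M'=\{v\mid[x,B]v=0\}$ is therefore stable under the $T_i$. It is stable under $\tau_1$ by assumption, and under $B$ by the Leibniz rule. So $M'$ is a submodule. It contains any common eigenvector of the coils, so $M'=M$. This means that $x$ commutes with all coils.

By (B1), $x^p=x$ on $M$ for every $p$. Proposition 3.2, applied with $k=g$ to an eigenspace of $x$, finishes the proof. ∎

### 3.3. The classification

**Theorem 3.4.** *Assume that $\mathbf b_1$ is multiplicity-free, or that $\mathbf b_2$ is multiplicity-free, or that $d_1\leq2$.*

*(a) Every simple $\mathrm H^{\mathbf b}_{g,n}$-module comes from genus one and is absolutely simple.*

*(b) The following is a complete list without repetitions:*

- *For each $\chi\in\mathcal X$ and each $e$-restricted partition of $n$, the corresponding simple module of the type A Hecke algebra, with $\tau_u$ acting as $\chi_u$.*
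- *For each line $\ell$ meeting $\mathcal X$, the pullbacks of those simple $\mathrm{AK}_n(f_\ell)$-modules on which $X$ is not a scalar.*

*(c) The number of simple modules is*
$$|\mathcal X|\,p_e(n)+\sum_{\ell\cap\mathcal X\neq\emptyset}\big(\kappa_n(f_\ell)-|\ell\cap\mathcal X|\,p_e(n)\big).$$

*Proof.* A pullback with non-scalar $X$ determines its line: the type is the number of non-scalar coils, and the $c_u$ can then be read off. So (b) and (c) follow from (a) and Section 2.3. To prove (a), let $M$ be simple.

*Case 1: $\mathbf b_1$ is multiplicity-free.* As a module over $\mathrm{AK}_n(f_1)$, $M$ is the direct sum of the generalized weight spaces of $(Y_1,\dots,Y_n)$. Fix $r$ and put $S=\{b_{1,1},\dots,b_{1,r}\}$. Let $M^s$ be the sum of those weight spaces whose weight has exactly $s$ coordinates in $S$.

The $T_i$ preserve $M^s$, because they commute with symmetric polynomials in the $Y_j$. A coil commutes with $Y_2,\dots,Y_n$, and by Lemma 2.3 it preserves the sum of the $Y_1$-eigenspaces for $S$. So it maps $M^s$ into $M^s\oplus M^{s+1}$.

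The nonzero $M^s$ with the largest $s$ is thus a submodule, and equals $M$. Consequently the coils also preserve the sum of the $Y_1$-eigenspaces outside $S$. As $r$ was arbitrary, they commute with $Y_1=\tau_1$, and Proposition 3.3 applies.

*Case 2: $\mathbf b_2$ is multiplicity-free.* Suppose first that $\tau_2$ is a scalar. By (2-1), each $\tau_v$ with $v\geq2$ commutes with $T^2=1+zT$, and so with $T$. By (2-1) again, all coils commute, and Proposition 3.3 applies.

Otherwise, let $E$ be the first nonzero term of the filtration for $\tau_2$. It is a proper $\mathrm F_g$-stable subspace, and it is the eigenspace of $\tau_2$ for some eigenvalue $a$. By (B1), every character of $\mathrm F_g$ takes the same value on $\tau_2^p$ as on $\tau_2$. So $\tau_2^p-a$ is nilpotent on $E$ and invertible on $M/E$.

Proposition 3.2 now gives $\tau_1=c\tau_2$ on $M$ for a scalar $c$. We may therefore replace $\mathbf b_1$ by $c\mathbf b_2$ and use Case 1.

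*Case 3: $\mathbf b_1=(b,b)$.* Let $A$ be the image of $\mathbb K\mathrm F_g$ in $\mathrm{End}(M)$, and put $J=A[Y_1,A]A$. By Lemma 2.3 we have $(Y_1-b)A(Y_1-b)=0$, so $J^2=0$.

Write $M=M'\oplus M''$, where $Y_2-b$ is nilpotent on $M'$ and invertible on $M''$. Both summands are stable under $A$. They are stable under $T$, since this is also the Fitting decomposition for $Y_1+Y_2-2b$. We apply (2-2) with $x=Y_1$.

On $M'$ the operator $\delta$ is invertible. Hence $(Y_2-b)^2\delta=\delta(Y_1-b)^2=0$ gives $(Y_2-b)^2=0$. The identity
$$T(Y_1-b)^2=(Y_2-b)^2T-zY_2(Y_1+Y_2-2b)$$
then yields $Y_1=2b-Y_2$ on $M'$. So $JM'=0$.

On $M''$ the same equation $(Y_2-b)^2\delta=0$ gives $\delta=0$. Hence $zT=Y_1^{-1}Y_2-1$ there, and $T$ preserves $JM''=JM$.

Thus $JM$ is a submodule. It is proper since $J^2=0$, so $J=0$ and Proposition 3.3 applies. ∎

**Example 3.5.** Let $\mathbf b_1=\dots=\mathbf b_g=(1,b)$, with $b$ and $q$ algebraically independent over $\mathbb Q$. Then $|\mathcal X|=2^g$, and $2^{g-k}$ lines of type $k$ contain two points of $\mathcal X$. The simple modules are labeled by $2^g$ copies of the partitions of $n$, and $2^g-1$ copies of the bipartitions of $n$ with both components nonempty.

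## 4. Repeated parameters

We now construct simple modules that do not come from genus one. The construction is modeled on the cell modules with one cup of affine walled Brauer algebras, cf. [RS].

**Lemma 4.1.** *If $\xi T\xi=-z\xi$, then $x=1+\xi$ satisfies $xTxT=TxTx$.*

*Proof.* Both sides equal $T^2+\xi+T\xi T$. ∎

**Theorem 4.2.** *Fix $g\geq2$, $n\geq3$ and the lists $\mathbf b_2,\dots,\mathbf b_g$.*

*(a) Suppose that $\mathbf b_2$ has a repeated entry. Let $h$ be a nonconstant split polynomial with $h(0)\neq0$, and let $\mathbf b_1$ be two consecutive copies of the list of its roots. Each simple $\mathrm{AK}_{n-1}(h)$-module $D$ with non-scalar $X$ gives a simple $\mathrm H^{\mathbf b}_{g,n}$-module $S(D)$ that does not come from genus one. The module $S(D)$ determines $D$.*

*(b) The list in Theorem 3.4(b) is complete for every $\mathbf b_1$ if and only if $\mathbf b_2$ is multiplicity-free.*

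*Proof.* (a) Let $\mathrm H'\cong\mathrm H_{1,n-1}$ be the subalgebra of $\mathrm H_{1,n}$ generated by $Y_2^{\pm1},T_2,\dots,T_{n-1}$. It acts on $D$, with $Y_2$ acting as $X$. Put
$$R=\mathbb K[Y_1^{\pm1}]\otimes\mathrm H',\qquad V=\mathbb K[Y_1]/(h)\otimes D,\qquad M=\mathrm H_{1,n}\otimes_RV.$$

By the Mackey theorem for affine Hecke algebras [GV], $V$ is an $R$-submodule of $M$, and there is an isomorphism of $R$-modules
$$R\otimes_{R'}V^s\cong M/V,\qquad r\otimes v\mapsto rT\otimes v.$$
Here $R'$ is generated by all $Y_j^{\pm1}$ and $T_3,\dots,T_{n-1}$, and $V^s$ is $V$ with the actions of $Y_1$ and $Y_2$ interchanged. In particular, $h(Y_1)$ kills both $V$ and $M/V$.

The map $V^s\to D$, $f\otimes d\mapsto f(Y_2)d$, is well defined. It commutes with $Y_2,\dots,Y_n$ and $T_3,\dots,T_{n-1}$. So it induces an $\mathrm H'$-linear map $\pi\colon M\to D$ with
$$\pi(V)=0,\qquad \pi(T\otimes f\otimes d)=f(Y_2)d.$$
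Let $\iota\colon D\to V\subset M$ be $d\mapsto1\otimes d$, and put $\xi=-z\,\iota\pi$. Then $\xi$ commutes with $\mathrm H'$, and
$$\xi V=0,\qquad \xi M=\iota D\subset V,\qquad \xi Tf(Y_1)\xi=-zf(Y_2)\xi\tag{4-1}$$
for all polynomials $f$.

Let $a$ be a repeated entry of $\mathbf b_2$. Define $\tau_1=Y_1$, $\tau_2=a(1+\xi)$, and $\tau_u=b_{u,1}$ for $u\geq3$. The relations (2-1) hold by Lemma 4.1 and because $\xi$ commutes with $\mathrm H'$.

The subspace $V$ is $\mathrm F_g$-stable. On both $V$ and $M/V$ we have $\tau_2=a$ and $h(\tau_1)=0$. So $M$ is an $\mathrm H^{\mathbf b}_{g,n}$-module by Lemma 2.3.

Let $S(D)$ be any simple quotient of $M$. Since $\iota D$ generates $M$ and is simple over $\mathrm H'$, it embeds in $S(D)$. Thus $\xi S(D)\cong D$ as $\mathrm H'$-modules, and $S(D)$ determines $D$.

Suppose that $S(D)$ comes from genus one. The operator $\xi$ is nonzero and nilpotent on it, so $\tau_2$ is not a scalar. Hence $Y_1=c(1+\xi)$ for some scalar $c$, and $Y_1\xi=c\xi$. Now (4-1) gives $Y_2\xi=c\xi$. So $X$ is a scalar on $D$, a contradiction.

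(b) By Theorem 3.4 and (a), it suffices to find one suitable $D$ for $h=(X-1)^2$. Suppose that $X$ acts as $1$ on all simple $\mathrm{AK}_{n-1}(h)$-modules. Then $X'=TXT$ has only the eigenvalues $q^{\pm2}$ on them, so $X'-1$ is invertible in the algebra. By (2-2), $(X'-1)^2\delta=0$, so
$$0=\delta=(X-X')T+zX'.$$
But $XT$, $X'T$ and $X'$ belong to the Ariki–Koike basis [AK]. This is a contradiction. ∎

## 5. Cellularity and semisimplicity

### 5.1. The generic algebra

**Theorem 5.1.** *Suppose that no ratio $b_{2,r}/b_{2,s}$ with $r\neq s$ equals $1$, $q^{\pm2}$, $q^{\pm4}$ or a ratio $b_{1,i}/b_{1,j}$. Then*
$$\mathrm H^{\mathbf b}_{g,n}\cong\mathrm{AK}_n(f_1)\otimes\bigotimes_{u=2}^g\mathbb K[\tau_u]/(f_u).$$
*In particular, $\mathrm H^{\mathbf b}_{g,n}$ is cellular of dimension $d_1^{\,n}\,n!\,d_2\cdots d_g$.*

*Proof.* The hypothesis gives $\deg f_\ell\leq1$ for all lines of type at least $2$. By Theorem 3.4, $x=\tau_2$ is a scalar on every simple module. There the eigenvalues of $x'=TxT$ have the form $q^{\pm2}b_{2,r}$, so $f_2(x')$ is invertible in $\mathrm H^{\mathbf b}_{g,n}$. By (2-2), $f_2(x')\delta=\delta f_2(x)=0$. Hence $x$ commutes with $T$.

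On the $a$-eigenspace of $x$ we now have $(x'-q^2a)(x'-q^{-2}a)=0$. These polynomials are coprime for different $a$, so $x$ is a polynomial in $x'$.

For $v\geq2$, the coil $\tau_v$ commutes with $x'$. It therefore commutes with $x$, with $T^2=x^{-1}x'$, and with $T$. By (2-1) these coils are central, and (2-3) reduces to $f_u(\tau_u)=0$. This gives the isomorphism. Each tensor factor is cellular [GL], so the product is. ∎

### 5.2. A semisimplicity criterion

Ariki [Ar1] proved that $\mathrm{AK}_n(f_1)$ is semisimple if and only if
$$e>n\qquad\text{and}\qquad b_{1,i}\neq q^{2r}b_{1,j}\ \text{ for all }i\neq j,\ |r|<n.\tag{5-1}$$
In this case the simple modules have seminormal bases indexed by standard tableaux [AK], [Ma]. The $Y_j$ act diagonally, and different tableaux, of any shapes, have different weights. If swapping $i$ and $i+1$ turns one standard tableau into another, then the corresponding entry of $T_i$ is nonzero.

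In particular, under (5-1) the simple $\mathrm{AK}_2(f_1)$-modules are of two kinds.

- One-dimensional modules, on which the eigenvalue of $Y_2$ is not in $\mathbf b_1$.
- Two-dimensional modules $U_{bc}$, for $b\neq c$ in $\mathbf b_1$, with a basis of weights $(b,c)$, $(c,b)$. In this basis all four entries of $T$ are nonzero, and the upper left one is $zc/(c-b)$.

If all lists are multiplicity-free, order $\mathcal X$ by declaring $\chi'\leq\chi$ when, for every $u$, the entry $\chi'_u$ comes no later than $\chi_u$ in $\mathbf b_u$. By Lemma 2.3, a nonsplit extension with submodule $\chi'$ and quotient $\chi$ can occur as an $\mathrm F_g$-subquotient of an $\mathrm H^{\mathbf b}_{g,n}$-module only if $\chi'\leq\chi$.

**Theorem 5.2.** *The algebra $\mathrm H^{\mathbf b}_{g,n}$ is semisimple if and only if the following hold.*

*(a) Every $\mathbf b_u$ is multiplicity-free, and (5-1) holds.*

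*(b) There are no $\chi^0,\chi,\chi'\in\mathcal X$ with pairwise distinct first coordinates such that $\chi'\leq\chi$, and $\chi$ and $\chi'$ lie on two different lines through $\chi^0$.*

*(c) If $n=2$, there are no $\chi'\leq\chi$ in $\mathcal X$ with*
$$\chi/\chi'=(\rho^2,\dots,\rho^2,\rho,1,\dots,1),$$
*where $\rho=q^{\pm2}$ stands in a position $v\geq2$.*

*Proof. Necessity.* Suppose that the algebra is semisimple. Its quotients $\mathrm{AK}_n(f_1)$ and $\mathbb K[\tau_u]/(f_u)$ give (a). By Theorem 3.4 the coils then commute. We show that a failure of (b) or (c) gives a module on which they do not.

Suppose that (c) fails. Write $\rho=\epsilon^2$ with $\epsilon\in\{q,-q^{-1}\}$. On $\mathbb K^2$ put $T=\mathrm{diag}(\epsilon,-\epsilon^{-1})$ and $\tau_u=\mathrm{diag}(\chi'_u,\chi_u)$, and then give $\tau_v$ an upper right entry $1$.

For $u<v$ the matrix $T\tau_uT$ is scalar, and for $u>v$ the matrix $\tau_u$ is scalar. The matrix $\tau_vT$ has trace zero, so its square is scalar. Hence (2-1) holds. The relations (2-3) hold because $\chi'\leq\chi$, and $\tau_1$ does not commute with $\tau_v$.

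Suppose that (b) fails, and let $c,b,b'$ be the first coordinates of $\chi^0,\chi,\chi'$. Let $D$ be the seminormal module with a row of $n-1$ boxes in the component $c$ and one box in the component $b$. Pull it back along the line through $\chi^0$ and $\chi$. Define $D'$ in the same way from $\chi'$. Let $k<k'$ be the types of the two lines, in increasing order.

For $k<u\leq k'$, the coil $\tau_u$ acts on $D'\oplus D$ as $\chi^0_u(1+\xi_0)$. Here $\xi_0$ is $c^{-1}Y_1-1$ on one summand and zero on the other. The $b$-eigenspace of $Y_1$ in $D$ and the $b'$-eigenspace in $D'$ are one-dimensional. Let $\phi$ map the first isomorphically onto the second and kill the other eigenspaces.

Then $\xi=\xi_0+\phi$ has rank one and commutes with $Y_2,T_2,\dots,T_{n-1}$. Moreover $\mathrm{tr}(\xi T)=\mathrm{tr}(\xi_0T)=-z$, so $\xi T\xi=-z\xi$. By Lemma 4.1, replacing $\xi_0$ by $\xi$ preserves (2-1). The relations (2-3) hold because $\chi'\leq\chi$, and $\xi$ does not commute with $Y_1$.

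*Sufficiency.* Assume (a), (b) and (c). We show that every extension $0\to D'\to M\to D\to0$ of simple modules splits. By Theorem 3.4, $D$ and $D'$ come from genus one. Split $M$ over $\mathrm{AK}_n(f_1)$, and let $\phi_u\colon D\to D'$ be the off-diagonal block of $\tau_u$. Then $\phi_1=0$, and each $\phi_u$ commutes with $Y_2,T_2,\dots,T_{n-1}$.

*Step 1: all coils commute with $Y_1$.* Suppose not. Decompose $D$ and $D'$ into simple $\mathrm{AK}_2(f_1)$-modules. Choose summands $U$ and $U'$ such that the block $U\to U'$ of some $\phi_u$ does not commute with $Y_1$. We work in the $\mathrm H_{g,2}$-subquotient $U'\oplus U$, and let $v\geq2$ be minimal with $\phi_v\neq0$ there.

Write $L_u=T\tau_uT$, with primes for operators on $U'$. The off-diagonal block of (2-1) is
$$\phi_wL_u-L'_u\phi_w+\tau'_wT\phi_uT-T\phi_uT\tau_w=0\qquad(u\leq w).\tag{5-2}$$
Since $U$ and $U'$ share an eigenvalue of $Y_2$, they have the same dimension.

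Suppose that they are one-dimensional, with characters $\chi$ and $\chi'$. Then $\chi_1\neq\chi'_1$ and $\chi'\leq\chi$. Since $Y_2$ has the same eigenvalue on both, $T$ acts as some $\epsilon$ on $U'$ and as $-\epsilon^{-1}$ on $U$. Now (5-2) with $w=v$ gives
$$\chi_u=\epsilon^4\chi'_u\ \ (u<v),\qquad \chi_v=\epsilon^2\chi'_v.$$
The case $u=1$ and (5-1) force $n=2$. Replacing $\chi_u$ by $\chi'_u$ for $u>v$ contradicts (c).

So $U=U_{bc}$ and $U'=U_{b'c}$. We have $b\neq b'$, since otherwise $Y_1=bc\,Y_2^{-1}$ would commute with all $\phi_u$. Each $\phi_u$ is thus a multiple of the upper left matrix unit. Let $\chi,\chi^0$ be the characters on the two basis vectors of $U$, and $\chi',\psi$ those on $U'$. Again $\chi'\leq\chi$.

For $u<v$, equation (5-2) reads $\phi_vL_u=L'_u\phi_v$. Since $T^2$ has nonzero off-diagonal entries, $\tau_u$ is not a scalar on $U$ or on $U'$. So $L_u$ and $L'_u$ are multiples of $Y_2$, and the upper left entry gives $\chi^0_u=\psi_u$. For $w\geq v$, the lower right entry of (5-2) with $u=v$ gives $\chi^0_w=\psi_w$. Hence $\chi^0=\psi$.

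By (b), the modules $U$ and $U'$ must belong to the same line. So $\tau_v$ is the same scalar on both, or the same multiple of $Y_1$ on both. Equation (5-2) with $u=w=v$ then says
$$\phi_vT^2=T^2\phi_v\qquad\text{or}\qquad Y_1T\phi_vT=T\phi_vTY_1.$$
The first equation fails off the diagonal, and the second fails in the upper left entry. This proves Step 1.

*Step 2: the extension splits.* If $D\not\cong D'$ over $\mathrm{AK}_n(f_1)$, then they have no weight in common, and all $\phi_u$ vanish.

Otherwise write $M=D\otimes\mathbb K^2$. By the seminormal form, each $Y_1$-eigenspace of $D$ is absolutely simple under $Y_2,T_2,\dots,T_{n-1}$. So $\tau_u$ acts on the $b$-eigenspace of $Y_1$ in $M$ as $1\otimes\tau_u(b)$, where $\tau_u(b)$ is an upper triangular, diagonalizable matrix. It suffices to show that all these matrices commute, because a common eigenbasis then splits $M$.

If only one $b$ occurs, then the coils commute with $T$, and hence with each other. Otherwise take two eigenvalues $b\neq c$. Then $U_{bc}$ occurs in $D$, and on $U_{bc}\otimes\mathbb K^2$ we can write $\tau_u=1\otimes P_u+Y_1\otimes Q_u$. For $u\leq v$, relation (2-1) becomes
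$$T^2\otimes[P_v,P_u]+Y_2\otimes[P_v,Q_u]+bc\otimes[Q_v,Q_u]+Y_1T^2\otimes Q_vP_u-T^2Y_1\otimes P_uQ_v=0.\tag{5-3}$$
Its off-diagonal entries give
$$[P_v,P_u]=cP_uQ_v-bQ_vP_u=bP_uQ_v-cQ_vP_u.\tag{5-4}$$
In particular $Q_vP_u=-P_uQ_v$.

The upper left block of $[\tau_u,T\tau_uT]$ is a nonzero multiple of $[\tau_u(b),\tau_u(c)]$. So $P_u$ and $Q_u$ commute, and (5-4) gives $P_uQ_u=0$. Since $P_u+bQ_u$ is invertible, each of $P_u,Q_u$ is zero, invertible, or a nonzero multiple of a rank one idempotent.

Now let $u<v$. On a module from genus one, $\tau_v$ is a scalar whenever $\tau_u$ is. So the triangular matrix $Q_vP_u$ has zero diagonal.

- If $Q_v$ is invertible, then $P_u$ is nilpotent, hence zero.
- If $Q_v$ is a nonzero multiple of a rank one idempotent $\eta$, then $\eta P_u=-\eta P_u\eta$ is a nilpotent multiple of $\eta$, hence zero.

In all cases $Q_vP_u=P_uQ_v=0$. Finally, $T^2$, $Y_2$ and $1$ are linearly independent on $U_{bc}$, so the three commutators in (5-3) vanish. Thus all the $P_u$ and $Q_u$ commute, as required. ∎

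**Example 5.3.** The algebra of Example 3.5 satisfies (a), (b) and (c). It is therefore split semisimple, of dimension $\big(2^g+(2^g-1)(2^n-2)\big)\,n!$.
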